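\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathcal{O}_K}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
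\newcommand{\bm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[Pairs of quadrics: an elementary proof]{Pairs of quadrics in nine variables\\ over number fields: an elementary proof}
\author{Claude}
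\date{Autonomous unpublished manuscript}


\begin{abstract}
The classical circle method is used to count points of bounded height on a non-singular intersection of two quadrics in $\PP^{n-1}_K$, for any number field $K$ and any $n\geqslant9$. This gives a short and elementary proof, with a smaller error term, of a theorem that Molla obtained for $n\geqslant11$. The main step is a repulsion lemma for Diophantine approximation in the fields of definition of the singular members of the pencil.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
Fix a number field $K$ of degree $d$, and two quadratic forms $Q_1,Q_2$ in $n$ variables with coefficients in its ring of integers $\fo$. We assume throughout that the variety
\[
X=\{Q_1=Q_2=0\}\subset\PP^{n-1}_K
\]
is non-singular of codimension two. Local conditions decide whether $X$ has a rational point when $n\geqslant9$, by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer~\cite{CSS87}, and when $n=8$, by Heath-Brown~\cite{HB18}. Our concern is with counting the points.

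Over $\QQ$, an asymptotic formula follows from work of Birch~\cite{Bir62} for $n\geqslant14$, while Cook~\cite{Coo71} treated diagonal forms with $n\geqslant9$. For general pairs, Munshi~\cite{Mun15} reached $n\geqslant11$ with a nested $\delta$-method. Li, Rydin Myerson and Vishe~\cite{LRV24} reached $n\geqslant10$ with a two-dimensional $\delta$-symbol, following Vishe's treatment of $n\geqslant9$ over $\FF_q(t)$~\cite{Vis23}. Very recently, Kim and Yeon~\cite{KY26} have used homogeneous dynamics to handle non-singular complete intersections of $R$ quadrics over $\QQ$ in $n\geqslant4R+1$ variables.

Less is known for $K\neq\QQ$. Restriction of scalars produces a singular system of quadrics over $\QQ$, so the theorem of~\cite{KY26} does not apply. Skinner~\cite{Ski97} obtained Birch's range over any number field, and Molla~\cite{Mol26} has lowered it to $n\geqslant11$. Molla's proof nests the $\delta$-symbol of Browning and Vishe~\cite{BV14} inside a second $\delta$-symbol and carries out a double Kloosterman refinement. It relies on Deligne's bounds, on Cohen's theorem for thin sets and, when $n=11$, on subconvexity for Hecke $L$-functions~\cite{MV10}. We give a proof that needs none of these tools. It uses one Weyl differencing, Poisson summation and elementary volume comparisons.

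\subsection{The result}
We count points exactly as in~\cite{Mol26}. Let $V=K\otimes_\QQ\RR$, with the norms $\ip\cdot$ and $\|\cdot\|$ and the measure described in \S\ref{sec:notation}, and write $\bQ=(Q_1,Q_2)$. A point $\by\in V^n$ belongs to $X(V)$ if $\bQ(\by)=\mathbf0$. It belongs to $X^\ast(V)$ if the Jacobian matrix of $\bQ$ at $\by$ has rank less than two at some archimedean place.

Given $\bxi\notin X^\ast(V)$, choose $\delta_0>0$ such that the ball $\ip{\by-\bxi}\leqslant\delta_0$ is disjoint from $X^\ast(V)$. Let $w_0:V^n\to[0,1]$ be smooth, supported in this ball, and equal to $1$ for $\ip{\by-\bxi}\leqslant\delta_0/2$. When $\bxi$ varies in a compact set, $\delta_0$ and the bounds for the derivatives of $w_0$ are kept fixed. With $L=(\log P)^4$, set
\[
W(\by)=w_0(\by)\exp\bigl(-L\|\by-\bxi\|^2\bigr),\qquad N(P)=\sum_{\substack{\bx\in\fo^n\\ \bQ(\bx)=\mathbf0}}W(\bx/P).
\]
The singular integral is $\sigma_\infty=\cW(\mathbf0)$, where $\cW$ is the density of the image of the measure $W(\by)\,d\by$ under $\bQ:V^n\to V^2$. The singular series $\fS_K$ is defined in~\eqref{eq:SJ}, and Lemma~\ref{lem:same} shows that it is the series used in~\cite{Mol26}.

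\begin{theorem}\label{thm:main}
Suppose that $K$ has degree $d$, absolute discriminant $D_K$ and $r_2$ complex places. Suppose that $n\geqslant9$ and that $X$ is non-singular of codimension two. Then, for every $\eta<\frac d4(n-8)$,
\[
N(P)=\Bigl(\frac{2^{r_2}}{\sqrt{D_K}}\Bigr)^{n-2}\fS_K\,\sigma_\infty\,P^{d(n-4)}+O\bigl(P^{d(n-4)-\eta}\bigr).
\]
The estimate is uniform for $\bxi$ in compact subsets of $V^n\setminus X^\ast(V)$. The singular series is absolutely convergent, equal to the product of the $\fp$-adic densities, and positive. For $\bxi\in X(V)$ we have $\sigma_\infty\asymp(\log P)^{-2d(n-2)}$.
\end{theorem}

This contains~\cite[Theorem~1.1]{Mol26}, which is the same statement for $n\geqslant11$, with an exponent $\eta$ smaller than $\frac d4(n-10)$. For $K=\QQ$ the range $n\geqslant9$ is due to Kim and Yeon. For $K\neq\QQ$ the cases $n=9$ and $n=10$ appear to be new. The shape of $W$ plays no part in the argument, and Proposition~\ref{prop:main} gives the formula for any smooth weight of compact support.

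\subsection{The algebra of the pencil}
Let $M_1,M_2$ be the matrices of the forms, and let $S(\bal)$ be the exponential sum with phase $\alpha_1Q_1+\alpha_2Q_2$. Weyl differencing bounds $S(\bal)$ in terms of the number of integral vectors $\bh$ of size $O(P)$ for which $2(\alpha_1M_1+\alpha_2M_2)\bh$ is within $O(1/P)$ of a lattice point.

Suppose for simplicity that $M_1$ is invertible. As $X$ is non-singular, $T=M_1^{-1}M_2$ has distinct eigenvalues. So $E=K[T]$ is a product of number fields, and $K^n$ may be identified with $E$. This construction is classical; see for example~\cite{BGW17}. It turns the vector $\bh$ into a \emph{number} $h\in E$, and the condition above says that $h$ is the denominator of a good approximation to the single number $\alpha_1+\alpha_2T$.

We are thus led to the inequalities
\[
\ip h\leqslant P/t,\qquad\ip{h\theta-a}\leqslant1/(Pt)
\]
in integers $h\neq0$ and $a$ of a number field, where $\theta$ runs over a rational subspace of some dimension $m$. Distinct fractions $a/h$ repel each other. It follows that the inequalities are soluble for a proportion $O(t^{-2m})$ of such $\theta$, up to logarithms (Lemma~\ref{lem:repulsion}). Here $m=2d$, while the corresponding size of $S(\bal)$ is at most $(Pt)^{dn/2}$. The two exponents of $t$ balance at $n=8$, and this is the source of the range $n\geqslant9$.

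Several of these ideas have earlier sources. Kim and Yeon~\cite{KY26} also bound $S(\bal)$ by a height function on lattices, combine a moment estimate with a pointwise bound, and use the moment estimate again for the singular series and integral. The passage from repulsion to a bound for a measure is that of Bentkus and G\"otze~\cite{BG99}, M\"uller~\cite{Mul08} and Rydin Myerson~\cite{RM18}. Our contribution is to apply repulsion to fractions in $E$, where it gives the required moment directly and for every $K$.

\subsection{Organisation and conventions}
In Section~\ref{sec:prelim} we construct $E$ and set up the circle method. Section~\ref{sec:approx} contains the two lemmas on approximation in a number field. They are applied to the exponential sum in Section~\ref{sec:sum} and to the minor arcs in Section~\ref{sec:error}. Section~\ref{sec:main} deals with the main term, Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:related} compares the method with its closest relatives.

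Apart from textbook material, we quote only two results. They are the criterion for non-singularity in Lemma~\ref{lem:reid} and Demyanov's theorem in Lemma~\ref{lem:demyanov}. The latter is needed only for the positivity of $\fS_K$. No result proved in~\cite{Mol26} or~\cite{KY26} is used.

Implied constants may depend on $K$, $n$, $Q_1$, $Q_2$, on the small positive number $\varepsilon$, and on the parameters $B$ and $k$ introduced below. The parameter $P$ is assumed to be large in terms of the same data. We put
\[
\eta_0=\tfrac d4(n-8),\qquad c_K=2^{r_2}/\sqrt{D_K}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
Let $F$ be a number field, or a finite product of number fields, with ring of integers $\cO_F$. Then $V_F=F\otimes_\QQ\RR$ is a product of copies of $\RR$ and $\CC$, indexed by the archimedean places $l$. For $v=(v^{(l)})\in V_F$ we call $\ip v=\max_l|v^{(l)}|$ the \emph{size} of $v$. The size of a vector is the largest size of its entries. We have $\ip{uv}\leqslant\ip u\ip v$ and, on taking norms,
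\begin{equation}\label{eq:integer}
a\in\cO_F,\quad\ip a<1\quad\Longrightarrow\quad a=0.
\end{equation}

We write $V=V_K$ and $\ee(v)=\exp(2\pi i\Tr v)$, where $\Tr:V\to\RR$ extends the trace of $K/\QQ$. For $\by\in V^n$, the quantity $\|\by\|^2$ is the sum of the $|y_i^{(l)}|^2$, with complex places counted twice. The measure $dv$ on $V$ is the product of $dx$ at the real places and $dx\,dy$ at the complex places. Its dual with respect to $\ee(uv)$ is $d^\ast u=4^{r_2}du$. We use the corresponding product measures on powers of $V$, so that
\[
\hat f(\bu)=\int f(\bv)\ee(-\bu\cdot\bv)\,d\bv,\qquad f(\mathbf0)=\int\hat f(\bu)\,d^\ast\bu
\]
for smooth $f$ of compact support. The lattice $\fo$ has covolume $c_K^{-1}$ for $dv$. Its dual lattice is the inverse different $\fd^{-1}\supseteq\fo$, which has covolume $c_K$ for $d^\ast u$.

For $f\in C_c^\infty(V^n)$ and $\bu\in V^n$, Poisson summation reads
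\begin{equation}\label{eq:poisson}
\sum_{\bx\in\fo^n}f(\bx)\ee(\bu\cdot\bx)=c_K^n\sum_{\bm\in(\fd^{-1})^n}\hat f(\bm-\bu).
\end{equation}
If $\bu\neq\mathbf0$ and $k\geqslant0$, integration by parts gives
\begin{equation}\label{eq:parts}
\hat f(\bu)\ll\ip\bu^{-k}\max_{|\kappa|=k}\int_{V^n}|\partial^\kappa f(\by)|\,d\by,
\end{equation}
the derivatives being taken in the $dn$ real coordinates. We write $\|f\|_{C^k}=\max_{|\kappa|\leqslant k}\sup|\partial^\kappa f|$. Integrals over a compact torus are always taken with respect to its Haar probability measure.

\subsection{The geometry of the pencil}
Let $M_i$ be the symmetric matrix with $Q_i(\bx)=\bx^tM_i\bx$, and let $M(\bs)=s_1M_1+s_2M_2$. The next lemma is classical; see~\cite[Proposition~2.1]{Rei72} or~\cite[\S2.1]{HBP17}.

\begin{lemma}\label{lem:reid}
If $X$ is non-singular of codimension two, then $\det M(\bs)$ is a non-zero binary form without repeated roots in $\PP^1(\bar K)$. In particular, $M(\bs)$ has rank at least $n-1$ whenever $\bs\neq\mathbf0$.
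\end{lemma}

\begin{lemma}\label{lem:algebra}
There is a product $E=E_1\times\dots\times E_g$ of field extensions of $K$, whose degrees $n_j=[E_j:K]$ have sum $n$, together with $K$-linear isomorphisms $\phi,\psi:K^n\to E$ and a $K$-linear map $\lambda=(\lambda_1,\dots,\lambda_g):K^2\to E$, such that the following hold.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} We have $\psi(2M(\bs)\bx)=\lambda(\bs)\phi(\bx)$ for all $\bs\in K^2$ and $\bx\in K^n$.
\item\label{E2} The groups $\phi(\fo^n)$, $\psi((\fd^{-1})^n)$ and $\lambda((\fd^{-1})^2)$ lie in $\cO_E$.
\item\label{E3} No $\lambda_j$ is identically zero. If $J\subseteq\{1,\dots,g\}$ and $\sum_{j\in J}n_j\geqslant2$, then the map $(\lambda_j)_{j\in J}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\bu_0,\bu_1$ of $K^2$ with $M(\bu_0)$ invertible, and put $T=M(\bu_0)^{-1}M(\bu_1)$. By Lemma~\ref{lem:reid}, the characteristic polynomial of $T$ is square-free, and so it is also the minimal polynomial. Hence $E=K[T]$ is a product of fields of total degree $n$ over $K$, and there is an isomorphism of $E$-modules $\phi:K^n\to E$. Put
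\[
\lambda(\bs)=M(\bu_0)^{-1}M(\bs)\in K+KT,\qquad\psi(\bx)=\phi\bigl(\tfrac12M(\bu_0)^{-1}\bx\bigr).
\]
Then~\ref{E1} holds. No $\lambda_j$ vanishes identically, since $\lambda(\bu_0)=1$. If $\lambda_j(\bs)=0$ for all $j\in J$, then~\ref{E1} shows that the kernel of $M(\bs)$ has dimension at least $\sum_{j\in J}n_j$. So~\ref{E3} follows from Lemma~\ref{lem:reid}. Finally, replace $(\phi,\lambda,\psi)$ by $(m\phi,m\lambda,m^2\psi)$ for a sufficiently divisible positive integer $m$. This preserves~\ref{E1} and~\ref{E3} and ensures~\ref{E2}.
\end{proof}

We fix these data and extend the maps by $\RR$-linearity. Thus $\phi$ and $\psi$ become isomorphisms $V^n\to V_E$, which change sizes by bounded factors, and~\ref{E1} holds for $\bs\in V^2$ and $\bx\in V^n$.

\subsection{The counting function}
Fix $B\geqslant1$. Until Section~\ref{sec:proof}, $w$ denotes any smooth real function on $V^n$ supported in $\{\ip\by\leqslant B\}$. Implied constants never depend on $w$. On the torus $\TT=(V/\fd^{-1})^2$ we define
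\[
S(\bal)=\sum_{\bx\in\fo^n}w(\bx/P)\,\ee\bigl(\bal\cdot\bQ(\bx)\bigr).
\]
By orthogonality,
\begin{equation}\label{eq:circle}
N_w(P):=\sum_{\substack{\bx\in\fo^n\\ \bQ(\bx)=\mathbf0}}w(\bx/P)=\int_\TT S(\bal)\,d\bal.
\end{equation}
For $H>0$, the major arcs $\fM(H)$ consist of those $\bal\in\TT$ for which there exist $q\in\fo\setminus\{0\}$ and $\ba\in(\fd^{-1})^2$ with
\begin{equation}\label{eq:arcs}
\ip q\leqslant H,\qquad\ip{q\bal-\ba}\leqslant HP^{-2}.
\end{equation}

\section{Approximation in a number field}\label{sec:approx}

In this section $F$ is a number field of degree $D$ over $\QQ$, and implied constants depend only on $D$. To $\theta\in V_F$ we attach the lattice
\[
\Lambda_F(\theta)=\bigl\{\bigl(h/P,\,P(h\theta-a)\bigr):h,a\in\cO_F\bigr\}\subset V_F^2
\]
and the height
\[
\tau_F(\theta)=\max\Bigl\{1,\ \max_{\mathbf0\neq\bv\in\Lambda_F(\theta)}\ip\bv^{-1}\Bigr\}.
\]
Both depend only on $\theta$ modulo $\cO_F$. For $t>1$, we have $\tau_F(\theta)\geqslant t$ if and only if there are $h,a\in\cO_F$ with
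\begin{equation}\label{eq:approx}
h\neq0,\qquad\ip h\leqslant\frac Pt,\qquad\ip{h\theta-a}\leqslant\frac1{Pt}.
\end{equation}
Indeed, $h=0$ would force $a=0$ by~\eqref{eq:integer}. Since $\ip h\geqslant1$, we also see that $\tau_F(\theta)\leqslant P$.

\begin{lemma}\label{lem:count}
For $R\geqslant1$, the lattice $\Lambda_F(\theta)$ has $O(R^{2D}\tau_F(\theta)^D)$ points of size at most $R$.
\end{lemma}

\begin{proof}
Let $\bv,\bv'$ be lattice points of size at most $\frac12$, arising from the pairs $(h,a)$ and $(h',a')$. The integer
\[
h'a-ha'=v_1v_2'-v_2v_1'
\]
has size at most $\frac12$, so it vanishes. Hence all the pairs that give points of size at most $\frac12$ lie on a single line in $F^2$, and the points themselves lie in a real subspace of dimension $D$. Their mutual distances are at least $1/\tau_F(\theta)$. Comparing volumes in this subspace, we see that there are at most $(1+\tau_F(\theta))^D$ of them.

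By taking differences, the same bound holds for the number of lattice points in any set of diameter at most $\frac12$. The ball of radius $R$ in $V_F^2$ is covered by $O(R^{2D})$ such sets.
\end{proof}

The following lemma is the main step of the paper.

\begin{lemma}[Repulsion]\label{lem:repulsion}
Let $\Gamma\subseteq\cO_F$ be an additive subgroup of rank $m\geqslant1$, and let $U\subseteq V_F$ be its real span. Then, uniformly for $z\in V_F$,
\[
\int_{U/\Gamma}\tau_F(z+u)^{2m}\,du\ll(\log P)^{D+1}.
\]
\end{lemma}

\begin{proof}
Since $1\leqslant\tau_F\leqslant P$, a dyadic decomposition reduces the lemma to the bound
\begin{equation}\label{eq:level}
\meas\{u\in U/\Gamma:\tau_F(z+u)\geqslant t\}\ll t^{-2m}(\log P)^D\qquad(4\leqslant t\leqslant P).
\end{equation}
An integer $h$ as in~\eqref{eq:approx} has $|\N h|\geqslant1$, and so $P^{-D}\leqslant|h^{(l)}|\leqslant P$ at every place. It therefore satisfies
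\begin{equation}\label{eq:dyadic}
R_l/2<|h^{(l)}|\leqslant R_l\qquad\text{for all }l,
\end{equation}
for one of $O((\log P)^D)$ vectors $\bR=(R_l)$ of powers of two. Fix $\bR$. Let $\cA$ be the set of $u\in U$ for which~\eqref{eq:approx} and~\eqref{eq:dyadic} have a solution $(h,a)$ with $\theta=z+u$. This set is closed and $\Gamma$-periodic, and it suffices to prove that $\meas(\cA/\Gamma)\ll t^{-2m}$.

We give $U$ the norm $|u|_{\bR}=P\max_lR_l|u^{(l)}|$, and we claim that
\begin{equation}\label{eq:repel}
u,u'\in\cA,\quad|u-u'|_{\bR}\leqslant\frac t2\quad\Longrightarrow\quad|u-u'|_{\bR}\leqslant\frac4t.
\end{equation}
Let $(h,a)$ and $(h',a')$ be solutions for $\theta=z+u$ and $\theta'=z+u'$. Then
\[
h'a-ha'=hh'(u-u')-h'(h\theta-a)+h(h'\theta'-a').
\]
At the place $l$, the first term on the right has absolute value at most $R_l(P/t)|(u-u')^{(l)}|\leqslant\frac12$. Each of the other two has absolute value at most $t^{-2}\leqslant\frac1{16}$. By~\eqref{eq:integer} we deduce that $a/h=a'/h'$. Hence
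\[
u-u'=\frac{h\theta-a}h-\frac{h'\theta'-a'}{h'}.
\]
At the place $l$ both fractions have absolute value at most $2/(PtR_l)$, which proves~\eqref{eq:repel}.

Now let $\cB=\{u\in U:|u|_{\bR}\leqslant t/4\}$. By~\eqref{eq:repel}, the intersection of $\cA$ with any translate of $\cB$ lies in a ball of radius $4/t$. As $\dim U=m$, we obtain
\[
\vol\bigl(\cA\cap(u+\cB)\bigr)\leqslant(16/t^2)^m\vol(\cB)\qquad(u\in U),
\]
for any Lebesgue measure on $U$. By Fubini's theorem, the mean of the left-hand side over $u\in U/\Gamma$ is $\meas(\cA/\Gamma)\vol(\cB)$. Thus $\meas(\cA/\Gamma)\leqslant(16/t^2)^m$, and~\eqref{eq:level} follows.
\end{proof}

Only the ratio of the two radii in~\eqref{eq:repel} enters the proof. The ball $\cB$ may be very skew, and it need not inject into the torus. For this reason we never have to balance $h$ by a unit.

\section{The exponential sum}\label{sec:sum}

For $\bal\in V^2$ and $1\leqslant j\leqslant g$ put
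\[
\tau_j(\bal)=\tau_{E_j}\bigl(\lambda_j(\bal)\bigr).
\]
By~\ref{E2}, these are functions on $\TT$. List their values in decreasing order, with $\tau_j(\bal)$ repeated $n_j$ times, as
\[
t_1(\bal)\geqslant t_2(\bal)\geqslant\dots\geqslant t_n(\bal)\geqslant1.
\]
We usually omit the argument $\bal$.

\subsection{Weyl differencing}
\begin{lemma}\label{lem:weyl}
Let $k>2dn$. Then, for all $\bal\in\TT$,
\[
S(\bal)\ll\|w\|_{C^k}P^{dn/2}(t_1\cdots t_n)^{d/2}.
\]
\end{lemma}

\begin{proof}
Put $w_{\bh}(\by)=w(\by+\bh/P)w(\by)$, which vanishes identically unless $\ip\bh\leqslant2BP$. Expanding the square, we find that
\[
|S(\bal)|^2\leqslant\sum_{\substack{\bh\in\fo^n\\ \ip\bh\leqslant2BP}}\Bigl|\sum_{\bx\in\fo^n}w_{\bh}(\bx/P)\,\ee\bigl(2M(\bal)\bh\cdot\bx\bigr)\Bigr|.
\]
By~\eqref{eq:parts} and the trivial bound, $\hat w_{\bh}(\bu)\ll\|w\|_{C^k}^2(1+\ip\bu)^{-k}$. Hence~\eqref{eq:poisson} gives
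\[
|S(\bal)|^2\ll\|w\|_{C^k}^2P^{dn}\sum_{\bh\in\fo^n}\ \sum_{\bm\in(\fd^{-1})^n}\Bigl(1+\frac{\ip\bh}P+P\ip{2M(\bal)\bh-\bm}\Bigr)^{-k}.
\]
Substitute $h=\phi(\bh)$ and $a=\psi(\bm)$. These lie in $\cO_E$ by~\ref{E2}, and $\psi(2M(\bal)\bh-\bm)=h\lambda(\bal)-a$ by~\ref{E1}. The double sum is therefore
\[
\ll\sum_{\bv\in\Lambda}(1+\ip\bv)^{-k},\qquad\Lambda=\prod_{j=1}^g\Lambda_{E_j}\bigl(\lambda_j(\bal)\bigr).
\]
The field $E_j$ has degree $dn_j$ over $\QQ$. So, by Lemma~\ref{lem:count}, the number of points of $\Lambda$ of size at most $R$, where $R\geqslant1$, is
\[
\ll R^{2dn}\prod_j\tau_j^{dn_j}=R^{2dn}(t_1\cdots t_n)^d.
\]
Since $k>2dn$, the lemma follows on summing over dyadic values of $R$.
\end{proof}

\subsection{A mean value}
\begin{lemma}\label{lem:mean}
We have $\displaystyle\int_\TT(t_1t_2)^{2d}\,d\bal\ll P^\varepsilon$.
\end{lemma}

\begin{proof}
At each point of $\TT$ the integrand equals either $\tau_j^{4d}$ for some $j$ with $n_j\geqslant2$, or $\tau_i^{2d}\tau_j^{2d}$ for some $i\neq j$ with $n_i=1$. It is enough to bound the integral over $\TT$ of each of these finitely many functions.

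Suppose that $n_j\geqslant2$. By~\ref{E2} and~\ref{E3}, the group $\Gamma=\lambda_j((\fd^{-1})^2)$ lies in $\cO_{E_j}$ and has rank $2d$, and $\lambda_j$ identifies $\TT$ with $U/\Gamma$. Lemma~\ref{lem:repulsion} with $m=2d$ gives $\int_\TT\tau_j^{4d}\ll P^\varepsilon$.

Suppose next that $n_i=1$ and $j\neq i$. Choose a basis $\bu,\bu'\in\fo^2$ of $K^2$ with $\lambda_i(\bu)=0$. By~\ref{E3}, both $\lambda_i(\bu')$ and $\lambda_j(\bu)$ are non-zero. The map $(x,y)\mapsto x\bu+y\bu'$ is a surjective endomorphism of $\TT$, so it preserves Haar measure. Hence
\[
\int_\TT\tau_i^{2d}\tau_j^{2d}\,d\bal=\int_{V/\fd^{-1}}\tau_{E_i}\bigl(y\lambda_i(\bu')\bigr)^{2d}\int_{V/\fd^{-1}}\tau_{E_j}\bigl(x\lambda_j(\bu)+y\lambda_j(\bu')\bigr)^{2d}\,dx\,dy.
\]
The groups $\fd^{-1}\lambda_j(\bu)$ and $\fd^{-1}\lambda_i(\bu')$ have rank $d$, and they consist of integers by~\ref{E2}. We apply Lemma~\ref{lem:repulsion} with $m=d$, first to the inner integral with $z=y\lambda_j(\bu')$, and then to the outer integral with $z=0$. This gives the bound $O(P^\varepsilon)$.
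\end{proof}

\section{The error term}\label{sec:error}

\begin{proposition}\label{prop:error}
Let $n\geqslant9$, $k>2dn$ and $1\leqslant H\leqslant P$. Then
\[
\int_{\TT\setminus\fM(H)}|S(\bal)|\,d\bal\ll\|w\|_{C^k}P^{d(n-4)+\varepsilon}H^{-\eta_0}.
\]
\end{proposition}

We need a pointwise bound on the minor arcs. It comes from Birch's device~\cite{Bir62} of taking a non-vanishing minor as the denominator.

\begin{lemma}\label{lem:pointwise}
If $1\leqslant H\leqslant P$ and $\bal\notin\fM(H)$, then $t_2\ll PH^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $t_2>1$. The set $J=\{j:\tau_j\geqslant t_2\}$ satisfies $\sum_{j\in J}n_j\geqslant2$. For $j\in J$, let $(h_j,a_j)$ be a solution of~\eqref{eq:approx} in $E_j$, with $\theta=\lambda_j(\bal)$ and $t=t_2$. For $j\notin J$, put $h_j=a_j=0$. We obtain $h,a\in\cO_E$ with
\[
\ip h\leqslant P/t_2,\qquad\ip{h\lambda(\bal)-a}\leqslant1/(Pt_2).
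\]
By~\ref{E3}, the $K$-linear map $\bs\mapsto h\lambda(\bs)$ from $K^2$ to $E$ is injective.

Fix, independently of $\bal$, a $K$-basis of $E$ in which every element of $\cO_E$ has coordinates in $\fo$. The map above is then given by an $n\times2$ matrix of rank two. Its entries lie in $\fo$, by~\ref{E2}, and have size $O(P/t_2)$. Select two rows that form a non-singular matrix $G$, and let $\ba\in\fo^2$ consist of the corresponding coordinates of $a$. Then $\ip{G\bal-\ba}\ll1/(Pt_2)$. Multiplying by the adjugate of $G$, we see that $q=\det G\neq0$ satisfies
\[
\ip q\ll P^2/t_2^2,\qquad\ip{q\bal-\operatorname{adj}(G)\ba}\ll1/t_2^2.
\]
Thus $\bal\in\fM(CP^2/t_2^2)$ for some constant $C$. Since $\bal\notin\fM(H)$, we must have $CP^2/t_2^2>H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Since the $t_i$ are decreasing,
\[
(t_1\cdots t_n)^{d/2}\leqslant t_1^{d/2}t_2^{d(n-1)/2}\leqslant(t_1t_2)^{2d}\,t_2^{d(n-8)/2}.
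\]
By Lemmas~\ref{lem:weyl}, \ref{lem:pointwise} and~\ref{lem:mean}, the integral in question is
\[
\ll\|w\|_{C^k}P^{dn/2}\bigl(PH^{-1/2}\bigr)^{d(n-8)/2}\int_\TT(t_1t_2)^{2d}\,d\bal\ll\|w\|_{C^k}P^{d(n-4)+\varepsilon}H^{-\eta_0}.\qedhere
\]
\end{proof}

\section{The main term}\label{sec:main}

Let $\cG=(K/\fd^{-1})^2\subset\TT$. For $\bga\in\cG$ and $\bbe\in V^2$ put
\[
A(\bga)=\frac1{(\N\fq)^n}\sum_{\bb\in(\fo/\fq)^n}\ee\bigl(\bga\cdot\bQ(\bb)\bigr),\qquad I(\bbe)=\int_{V^n}w(\by)\,\ee\bigl(\bbe\cdot\bQ(\by)\bigr)\,d\by.
\]
Here $\fq$ is any non-zero integral ideal that annihilates $\bga$. The choice does not matter, because $A(\bga)$ is the mean value of a periodic function on $\fo^n$. The singular series and the singular integral are
\begin{equation}\label{eq:SJ}
\fS_K=\sum_{\bga\in\cG}A(\bga),\qquad\fJ(w)=\int_{V^2}I(\bbe)\,d^\ast\bbe.
\end{equation}
We shall not need to estimate $A(\bga)$ or $I(\bbe)$ separately, since convergence will follow from Proposition~\ref{prop:error}.

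\subsection{The major arcs}
Let $\Omega(H)$ be the set of $(\bga,\bbe)\in\cG\times V^2$ for which some $q\in\fo\setminus\{0\}$ satisfies
\begin{equation}\label{eq:Omega}
q\bga=\mathbf0,\qquad\ip q\leqslant H,\qquad\ip{q\bbe}\leqslant H.
\end{equation}
Let $\nu$ be the product of counting measure on $\cG$ and $d^\ast\bbe$. The sets $\Omega(H)$ do not depend on $P$. They have finite $\nu$-measure, and they increase to $\cG\times V^2$ as $H\to\infty$. By~\eqref{eq:arcs}, $\fM(H)$ is the image of $\Omega(H)$ under the map
\[
\iota_P(\bga,\bbe)=\bga+P^{-2}\bbe.
\]

\begin{lemma}\label{lem:major}
There is a constant $c\in(0,1)$, depending only on $K$, with the following property. If $1\leqslant H\leqslant cP$, then $\iota_P$ is injective on $\Omega(H)$, and for $(\bga,\bbe)\in\Omega(H)$ and $k>dn$ we have
\[
S(\bga+P^{-2}\bbe)=c_K^nP^{dn}A(\bga)I(\bbe)+O\bigl(\|w\|_{C^k}P^{dn}(H/P)^k\bigr).
\]
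\end{lemma}

\begin{proof}
Suppose that $(\bga,\bbe)$ and $(\bga',\bbe')$ have the same image, and let $q,q'$ be as in~\eqref{eq:Omega}. Then $qq'P^{-2}(\bbe-\bbe')$ lies in the lattice $(\fd^{-1})^2$ and has size at most $2H^2/P^2\leqslant2c^2$. It therefore vanishes if $c$ is small enough. So $\bbe=\bbe'$, and hence $\bga=\bga'$.

For the second assertion, let $\bb$ run over a set of representatives for $(\fo/q\fo)^n$ and write $\bx=\bb+q\bz$. Then
\[
S(\bga+P^{-2}\bbe)=\sum_{\bb}\ee\bigl(\bga\cdot\bQ(\bb)\bigr)\sum_{\bz\in\fo^n}f_{\bb}(\bz),
\]
where $f_{\bb}(\bz)=w(\by)\ee(\bbe\cdot\bQ(\by))$ with $\by=(\bb+q\bz)/P$. We estimate derivatives with respect to $\bz$ on the support of $f_{\bb}$. The first derivatives of the phase $\Tr(\bbe\cdot\bQ(\by))$ are $O(\ip{q\bbe}/P)=O(H/P)$. Its second derivatives are $O(\ip{q^2\bbe}/P^2)=O(H^2/P^2)$, and the higher ones vanish. The derivatives of $w(\by)$ of order $i\leqslant k$ are $O(\|w\|_{C^k}(H/P)^i)$.

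Hence the derivatives of $f_{\bb}$ of order $k$ are $O(\|w\|_{C^k}(H/P)^k)$. The support of $f_{\bb}$ has volume $O(P^{dn}|\N q|^{-n})$. A change of variables and~\eqref{eq:parts} now give
\[
\hat f_{\bb}(\mathbf0)=\frac{P^{dn}}{|\N q|^n}I(\bbe),\qquad\hat f_{\bb}(\bm)\ll\frac{P^{dn}}{|\N q|^n}\|w\|_{C^k}\Bigl(\frac HP\Bigr)^k\ip\bm^{-k}\quad(\bm\neq\mathbf0).
\]
Apply~\eqref{eq:poisson}, noting that the sum over $\bm$ converges because $k>dn$, and then sum over the $|\N q|^n$ values of $\bb$.
\end{proof}

\subsection{Evaluation of the main term}
\begin{proposition}\label{prop:main}
Let $n\geqslant9$. Then the series and the integral in~\eqref{eq:SJ} converge absolutely. For every $\varepsilon>0$ there is $k=k(n,d,\varepsilon)$ such that
\[
N_w(P)=c_K^{n-2}\fS_K\,\fJ(w)\,P^{d(n-4)}+O\bigl(\|w\|_{C^k}P^{d(n-4)-\eta_0+\varepsilon}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $\varepsilon<\frac18$, so that $2\varepsilon<\eta_0$. Take $k=\lceil dn/\varepsilon\rceil$, and normalise $w$ so that $\|w\|_{C^k}=1$. For $H=P^{1-\varepsilon}$ the error term in Lemma~\ref{lem:major} is $O(1)$. Under $\iota_P$, the probability measure on $\TT$ corresponds to $c_K^{-2}P^{-4d}\nu$. So, for every measurable $\Omega'\subseteq\Omega(P^{1-\varepsilon})$,
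\begin{equation}\label{eq:transfer}
\int_{\iota_P(\Omega')}S(\bal)\,d\bal=c_K^{n-2}P^{d(n-4)}\int_{\Omega'}A(\bga)I(\bbe)\,d\nu+O(1),
\end{equation}
and the same holds with both integrands replaced by their absolute values.

We first use this to bound the tail of $\int|AI|\,d\nu$. This integral does not involve $P$, so we are free to choose $P$. Given a large $H$, define $P$ by $P^{1-\varepsilon}=2H$, and take $\Omega'=\Omega(2H)\setminus\Omega(H)$. Since $\iota_P$ is injective on $\Omega(2H)$, the set $\iota_P(\Omega')$ is disjoint from $\fM(H)$. Hence~\eqref{eq:transfer}, with absolute values, and Proposition~\ref{prop:error} give
\[
\int_{\Omega(2H)\setminus\Omega(H)}|AI|\,d\nu\ll P^\varepsilon H^{-\eta_0}+P^{-d(n-4)}\ll H^{-\eta_0+2\varepsilon}.
\]
Summing over $H,2H,4H,\dots$, we obtain
\begin{equation}\label{eq:tail}
\int_{(\cG\times V^2)\setminus\Omega(H)}|AI|\,d\nu\ll H^{-\eta_0+2\varepsilon}.
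\end{equation}
In particular $AI$ is integrable on $\cG\times V^2$. Since $A(\mathbf0)=1$, it follows that $I$ is integrable. Taking for $w$ any weight with $\int w\neq0$, so that $\int|I|>0$, we also find that $\sum_{\bga}|A(\bga)|<\infty$. Thus $\int AI\,d\nu=\fS_K\fJ(w)$ for every $w$.

Now let $P$ be given, and put $H=P^{1-\varepsilon}$. In~\eqref{eq:circle} we evaluate the integral over $\fM(H)$ by~\eqref{eq:transfer} and~\eqref{eq:tail}, and we bound the rest by Proposition~\ref{prop:error}. This gives
\[
N_w(P)=c_K^{n-2}\fS_K\,\fJ(w)\,P^{d(n-4)}+O\bigl(P^{d(n-4)-\eta_0+(\eta_0+2)\varepsilon}\bigr),
\]
and it remains to rename $\varepsilon$.
\end{proof}

\subsection{The singular series}
We continue to assume that $n\geqslant9$. For a non-zero integral ideal $\fq$ put
\[
\varrho(\fq)=(\N\fq)^{2-n}\,\#\{\bb\in(\fo/\fq)^n:\bQ(\bb)\equiv\mathbf0\bmod\fq\}.
\]
The following result is due to Demyanov~\cite{Dem56}; another proof is given in~\cite{BLM62}.

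\begin{lemma}\label{lem:demyanov}
Two quadratic forms in at least nine variables over a finite extension of $\QQ_p$ have a common non-trivial zero.
\end{lemma}

\begin{lemma}\label{lem:euler}
For every prime ideal $\fp$, the density $\sigma_{\fp}=\lim_{r\to\infty}\varrho(\fp^r)$ exists and is positive. Moreover $\fS_K=\prod_{\fp}\sigma_{\fp}$, the product converges absolutely, and $\fS_K>0$.
\end{lemma}

\begin{proof}
The elements of $\cG$ annihilated by $\fq$ form the character group of $(\fo/\fq)^2$. By orthogonality,
\[
\sum_{\substack{\bga\in\cG\\ \fq\bga=\mathbf0}}A(\bga)=\varrho(\fq).
\]
Since $\sum|A(\bga)|$ converges, each $\sigma_{\fp}$ exists, and $\sum_{\fp}|\sigma_{\fp}-1|\leqslant\sum_{\bga\neq\mathbf0}|A(\bga)|<\infty$. The function $\varrho$ is multiplicative, by the Chinese remainder theorem. Take $\fq=\prod_{\N\fp\leqslant x}\fp^r$, and let first $r$ and then $x$ tend to infinity. This gives $\fS_K=\prod_{\fp}\sigma_{\fp}$.

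It remains to show that $\sigma_{\fp}>0$. Let $\cO_{\fp}$ be the completion of $\fo$. By Lemma~\ref{lem:demyanov}, $\bQ$ has a zero $\bx_0\in\cO_{\fp}^n\setminus\{\mathbf0\}$. As $X$ is non-singular, some $2\times2$ minor of the Jacobian matrix at $\bx_0$ is non-zero. Suppose that it belongs to the last two variables, and let $e$ be its valuation. By Hensel's lemma, any $x_1,\dots,x_{n-2}\in\cO_{\fp}$ that agree with the corresponding coordinates of $\bx_0$ modulo $\fp^{2e+1}$ can be completed to a zero of $\bQ$ in $\cO_{\fp}^n$. Hence $\varrho(\fp^r)\geqslant(\N\fp)^{-(2e+1)(n-2)}$ for all $r>2e$.
\end{proof}

The singular series is arranged differently in~\cite[(8.1)]{Mol26}. There it is the sum, over all non-zero integral ideals $\fb_1,\fb_2$, of
\[
\Sigma(\fb_1,\fb_2)=\frac1{(\N\fb_1)^{n-1}(\N\fb_2)^n}\sum_{\gamma_1}\sum_{\gamma_2'}\sum_{\substack{\bb\in(\fo/\fb_1\fb_2)^n\\ Q_2(\bb)\in\fb_1}}\ee\bigl(\gamma_1Q_1(\bb)+\gamma_2'Q_2(\bb)\bigr).
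\]
Here $\gamma_1$ runs over the elements of $K/\fd^{-1}$ with annihilator $\fb_1$, and $\gamma_2'$ over the elements of $K/\fb_1^{-1}\fd^{-1}$ with annihilator $\fb_2$.

\begin{lemma}\label{lem:same}
The series $\sum_{\fb_1,\fb_2}\Sigma(\fb_1,\fb_2)$ converges absolutely, and its sum is $\fS_K$.
\end{lemma}

\begin{proof}
Each $\gamma_2'$ has $\N\fb_1$ lifts $\gamma_2$ to $K/\fd^{-1}$, all of which are annihilated by $\fb_1\fb_2$. The sum of $\ee(\gamma_2Q_2(\bb))$ over these lifts equals $\N\fb_1\cdot\ee(\gamma_2'Q_2(\bb))$ if $Q_2(\bb)\in\fb_1$, and vanishes otherwise. Hence $\Sigma(\fb_1,\fb_2)$ is the sum of $A(\gamma_1,\gamma_2)$ over all $\gamma_1$ and $\gamma_2'$ as above and all lifts $\gamma_2$. Every $(\gamma_1,\gamma_2)\in\cG$ occurs for exactly one pair $(\fb_1,\fb_2)$. So the series is obtained by grouping the terms of the absolutely convergent series in~\eqref{eq:SJ}.
\end{proof}

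\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bxi$ lie in a fixed compact subset of $V^n\setminus X^\ast(V)$. Then $W$ is supported in a fixed ball, and $\|W\|_{C^k}\ll L^k\ll P^\varepsilon$. Proposition~\ref{prop:main} is uniform in the weight, so we may apply it with $w=W$, although $W$ depends on $P$. We obtain
\[
N(P)=c_K^{n-2}\fS_K\,\fJ(W)\,P^{d(n-4)}+O\bigl(P^{d(n-4)-\eta_0+2\varepsilon}\bigr),
\]
uniformly in $\bxi$. The assertions about $\fS_K$ are contained in Proposition~\ref{prop:main} and Lemma~\ref{lem:euler}.

The map $\bQ$ is a submersion near the support of $W$, so the density $\cW$ is smooth and compactly supported. By its definition, $I(\bbe)=\hat\cW(-\bbe)$. Fourier inversion therefore gives $\fJ(W)=\cW(\mathbf0)=\sigma_\infty$. This proves the asymptotic formula.

Finally, suppose that $\bxi\in X(V)$. Near the ball $\ip{\by-\bxi}\leqslant\delta_0$, the set $X(V)$ is a smooth manifold of real dimension $d(n-2)$. By the coarea formula, $\sigma_\infty=\int_{X(V)}W\,d\omega$, where $\omega$ is a smooth positive multiple of surface measure that does not depend on $P$ or $\bxi$. By compactness,
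\[
\omega\bigl\{\by\in X(V):\ip{\by-\bxi}\leqslant r\bigr\}\asymp r^{d(n-2)}\qquad(0<r\leqslant\delta_0),
\]
uniformly in $\bxi$. We have $W\gg1$ when $\ip{\by-\bxi}\leqslant L^{-1/2}$, and $W\leqslant e^{-i^2}$ when $\ip{\by-\bxi}\geqslant iL^{-1/2}$. Hence
\[
L^{-d(n-2)/2}\ll\sigma_\infty\ll L^{-d(n-2)/2}\sum_{i\geqslant0}(i+1)^{d(n-2)}e^{-i^2}.
\]
Since $L=(\log P)^4$, we conclude that $\sigma_\infty\asymp(\log P)^{-2d(n-2)}$.
\end{proof}

\section{Related approaches}\label{sec:related}

Since $(t_1\cdots t_n)^{1/n}\leqslant(t_1t_2)^{1/2}$, Lemmas~\ref{lem:weyl} and~\ref{lem:mean} imply that, for a fixed weight,
\[
\int_\TT|S(\bal)|^{8/n}\,d\bal\ll P^{4d+\varepsilon}.
\]
For diagonal forms over $\QQ$, where $E=\QQ^n$, this is a consequence of Hua's lemma and H\"older's inequality. Our argument may thus be seen as an extension of Cook's~\cite{Coo71} to pencils that become diagonal only over an extension of $K$.

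For $K=\QQ$, Lemma~\ref{lem:mean} takes the place of the case $R=2$ of the moment estimate of Kim and Yeon~\cite{KY26}. They work with general symplectic lattices and follow Eskin, Margulis and Mozes~\cite{EMM98}. This requires mean value inequalities in the exterior powers, which they derive from sublevel estimates for polynomial maps. Their method applies to any number of quadrics, whereas ours depends on the commutative algebra $E$ and is special to pencils.

In return, our lattices have rank two over a number field, so that all their short vectors are proportional. This is the familiar separation of the cusps of a Hilbert modular group~\cite[Chap.~III]{Sie61}. From that point of view, Lemma~\ref{lem:repulsion} is an argument with disjoint horoballs, in the spirit of Sullivan~\cite{Sul82}.

\end{document}
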